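\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QAC}{\mathsf{QAC}}
\newcommand{\EQAC}{\mathsf{EQAC}}
\newcommand{\BQAC}{\mathsf{BQAC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{A Short Proof That $\QAC^0$ Contains $\TC^0$\\ (with Many Copies of the Input)}
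\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\QAC^0$ circuit has constant depth and polynomial size, and its gates are single-qubit unitaries and Toffoli gates of any width. Grier, Morris, and Wu proved that such circuits compute all of $\TC^0$ from polynomially many copies of the input, and deduced that $\QAC^0\not\subseteq\AC^0[p]$. Their proof requires an exact preparation of the $W$ state, which takes a long chain of constructions.

We prove both theorems, with zero error, from two short lemmas. The first says that acceptance probabilities are closed under complements, products, and the map $p\mapsto(1-2p)^2$. The second writes every symmetric function as an explicit constant-depth formula in these operations. We use no $W$ state, no fanout gadget, and no amplitude amplification. The simulation of $\TC^0$ invokes no earlier result, and the separation invokes only the Razborov--Smolensky lower bound.
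\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A classical circuit may read a bit as often as it likes, whereas a qubit can enter only one gate per layer. This makes it hard to compare $\AC^0$ with its quantum analogue $\QAC^0$, introduced by Moore \cite{Moo99}: the quantum class has interference, but the classical class has free fanout. For more than twenty-five years no language was known to lie in $\QAC^0$ and outside $\AC^0$.

Grier, Morris, and Wu \cite{GMW26a} found such a language, and showed that it is hard even for $\AC^0[p]$. Their circuit has perfect completeness and exponentially small soundness error. In a second paper \cite{GMW26b}, which builds on the first, they removed the error. We state the result in this stronger form.

\begin{theorem}[\cite{GMW26a,GMW26b}; see also Theorem~\ref{thm:sep}]\label{thm:intro_sep}
Some language is decided with zero error by $\QAC^0$ circuits but, for every prime $p$, needs $\AC^0[p]$ circuits of size $2^{N^{\Omega(1)}}$ at input length $N$. In particular, $\BQAC^0\not\subseteq\AC^0[p]$.
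\end{theorem}

The separation comes from a simulation theorem. Once the input has been copied in advance, $\QAC^0$ is at least as strong as constant-depth threshold circuits.

\begin{theorem}[\cite{GMW26a,GMW26b}; see also Theorem~\ref{thm:tc0}]\label{thm:intro_tc0}
Every function in $\TC^0$ is computed with zero error by a $\QAC^0$ circuit that receives polynomially many copies of the input. In particular, $\TC^0\subseteq\EQAC^0\circ\NC^0\subseteq\BQAC^0\circ\NC^0$.
\end{theorem}

The copies cannot be dropped, by the recent proof that parity is not in $\QAC^0$ \cite{Ope26}.

Both earlier papers rest on the \emph{$W$ test}, which detects a given Hamming weight using the state $\ket W=n^{-1/2}\sum_{|y|=1}\ket y$. The test is short, but preparing $\ket W$ is not. The preparation in \cite{GMW26a} starts from Rosenthal's approximate nekomata states \cite{Ros21}, makes them exact by amplitude amplification, and converts them into polylogarithmic fanout. It then combines a hashing lemma \cite{HWWY94} with the counting circuits of \cite{HS05,TT16} to recognize strings of weight one, and amplifies a second time. Joshi and Vasconcelos \cite{JV26} also prepare $\ket W$, again by way of circuits that recognize small weights. The zero-error proof in \cite{GMW26b} adds a further round of amplification on top of the $W$ test.

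This paper gives a proof of Theorems~\ref{thm:intro_sep} and~\ref{thm:intro_tc0} that needs none of these constructions. Its quantum content is the single identity \eqref{eq:return}, and the rest is arithmetic with numbers in $[0,1]$.

\subsection{Technical Overview}\label{sec:overview}

\paragraph{The Balance Test.}
Suppose a circuit accepts with probability $p$. Run it, flip the sign of the accepting branch, and run it backwards. The amplitude of the initial state is now $(1-p)-p$. So the circuit returns to its initial state with probability $(1-2p)^2$: never if $p=1/2$, and always if $p=1$.

To test whether $|x|=k$, we therefore only need an event whose probability is exactly $1/2$ at weight $k$ and noticeably different at other weights. An $\AND$ of independent coins will do.

\begin{tcolorbox}[colback=white,colbacktitle=black!5,coltitle=black,boxrule=.7pt,title={The balance test for Hamming weight $k$, on input $x\in\{0,1\}^n$.}]
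\begin{enumerate}
\item Rotate $n+1$ fresh qubits so that they read $1$ with probabilities
\[2^{-x_1/n},\ \ldots,\ 2^{-x_n/n},\ 2^{k/n-1}.\]
\item Flip the sign of $\ket{1^{n+1}}$, a string that has probability $\frac12\cdot2^{(k-|x|)/n}$.
\item Undo the rotations, and reject if the qubits read $0^{n+1}$.
\end{enumerate}
The rejection probability is $\left(1-2^{(k-|x|)/n}\right)^2$. It is $0$ if $|x|=k$ and at least $1/(4n^2)$ otherwise.
\end{tcolorbox}

Up to a constant factor this is the guarantee of the $W$ test, and it comes from a product state.

\paragraph{Removing the Error.}
Fix one wrong weight $j\ne k$. Run $4n^2$ balance tests in parallel, and ignore each rejection with a suitable probability. We can arrange that all the tests pass with probability exactly $1/2$ at weight $j$, while they always pass at weight $k$. A second use of $p\mapsto(1-2p)^2$ turns these two probabilities into $0$ and $1$. The $\AND$ over all $j\ne k$ then decides whether $|x|=k$ with certainty. Since nothing errs, threshold gates can be composed by plain substitution.

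\paragraph{Sources of the Ideas.}
From \cite{GMW26a} we keep the outer plan: run a one-sided weight test on many copies, unfold the threshold circuit into a formula, and check that the copies agree. The idea of excluding each wrong weight by its own exact test is from \cite{GMW26b}, where it is carried out by amplifying the $W$ test.

The identity \eqref{eq:return} is the Deutsch--Jozsa calculation \cite{DJ92}. Similar cancellations express exact counting in \cite{FGHP99} and give a coin of bias $1-(1-2p)^2$ in the quantum Bernoulli factory \cite{DJR15}. Within $\QAC^0$, Rosenthal \cite{Ros21} uses reflections about product states with tuned biases. Gretta, Gupta, and Joshi \cite{GGJ26} uncompute circuits whose output is random, and they approximate majority using weak copies of the input. Our contribution is the observation that \eqref{eq:return}, applied to independent coins and then applied once more, proves the whole simulation theorem.

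\subsection{Future Directions}

We reprove only the two theorems above. The exact $W$ state and fanout constructions of \cite{GMW26a} have other uses, and our argument does not supply them. One such use is to compute symmetric functions with small two-sided error from $n^2/\operatorname{polylog}(n)$ copies. Our method gives $O(n^3)$ copies with zero error (Appendix~\ref{app:variants}), and we do not know the optimal number.

Our zero-error circuits use rotations that depend on $n$, as the model permits. Appendix~\ref{app:variants} gives the separation with perfect completeness over a finite gate set. Can perfect soundness be achieved there too?

\section{Preliminaries}\label{sec:prelim}

\paragraph{Boolean Functions.}
The Hamming weight of $x\in\{0,1\}^n$ is written $|x|$. A function of $x$ is \emph{symmetric} if it is determined by $|x|$. Two examples are $\EX_k$, the indicator of $|x|=k$, and $\Maj$, the indicator of $|x|\ge n/2$.

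\paragraph{Classical Circuits.}
The size of a classical circuit is its number of gates. The classes $\AC^0[m]$ and $\TC^0$ are defined by circuits of constant depth, polynomial size, and unbounded fanin and fanout. The first uses $\neg,\AND,\OR,\MOD_m$ gates, and the second uses $\neg$ and unweighted threshold gates. All of these gates are symmetric. We write $\ACC^0=\bigcup_m\AC^0[m]$, which is a subclass of $\TC^0$. The following lower bound is used only for the separation.

\begin{fact}[\cite{Raz87,Smo87}]\label{fact:rs}
For every prime $p$ and depth $d$ there is an $\varepsilon>0$ such that, for all large $n$, every depth-$d$ circuit of $\neg,\AND,\OR,\MOD_p$ gates that computes $\Maj$ on $n$ bits has size at least $2^{n^\varepsilon}$.
\end{fact}

\paragraph{Quantum Circuits.}
A \emph{Toffoli gate} has any number of controls and flips its target when all of them are $1$. With one control it is a CNOT. Placing $X$ gates on the controls before and after a Toffoli gate gives a \emph{zero test}, which has depth $3$ and flips the target when all the controls are $0$.

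A $\QAC$ circuit is a sequence of layers, each made of single-qubit gates and Toffoli gates on disjoint qubits. Its depth is the number of layers, and its size counts gates and qubits. The input qubits start in a computational basis state and the ancillas start in $\ket0$. The circuit \emph{accepts} if a designated output qubit, measured at the end, reads $1$. Circuits of constant depth and polynomial size define $\EQAC^0$ when they never err, and $\BQAC^0$ when they err with probability at most $1/3$. The suffix ${}\circ\NC^0$ allows the input to pass first through an $\NC^0$ map. The only such map we need is $x\mapsto(x,\ldots,x)$.

\section{Coin Formulas in \texorpdfstring{$\QAC^0$}{QAC0}}\label{sec:coins}

This section contains all the interference that we need. We describe a circuit by a formula for its acceptance probability.

\begin{definition}
A \emph{coin formula} is a rooted tree. Each leaf is labeled by a Boolean variable $x_i$ or by a constant in $[0,1]$. Each internal node applies one of the operations
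\[
p\mapsto1-p,\qquad(p_1,\ldots,p_m)\mapsto p_1\cdots p_m,\qquad p\mapsto(1-2p)^2
\]
to the values of its children, where $m$ is arbitrary. The \emph{size} of the formula is its number of nodes, and its \emph{depth} is the height of the tree. An empty product means the constant $1$.
\end{definition}

Every node takes values in $[0,1]$. The first two operations are the $\neg$ and $\AND$ of independent classical coins, so only the third is quantum.

\begin{lemma}\label{lem:compile}
Let $F$ be a coin formula of depth $d$. There is a $\QAC$ circuit of depth $O(2^d)$, with one input qubit per variable leaf and one ancilla per node, that accepts with probability exactly $F(x)$ when each input qubit holds the variable labeling its leaf.
\end{lemma}

\begin{proof}
We build the circuit by induction on $F$, maintaining that input qubits are used only as controls. Let $t$ be the ancilla of the root, which will be the output qubit.
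\begin{itemize}
\item \emph{Leaf.} For a constant $a$, rotate $t$ to $\sqrt{1-a}\,\ket0+\sqrt a\,\ket1$. For a variable, apply a CNOT from its input qubit to $t$.
\item \emph{Root $1-p$.} Run the child's circuit, apply a CNOT from its output to $t$, and apply $X$ to $t$.
\item \emph{Root $p_1\cdots p_m$.} Run the children's circuits in parallel, and apply a Toffoli gate from their outputs to $t$. These circuits act on disjoint qubits and start in a product state, so their outputs are independent.
\item \emph{Root $(1-2p)^2$.} Let $C$ be the child's circuit, and let $Z$ be the Pauli $Z$ gate on its output. Apply $C^\dagger ZC$, followed by a zero test from all the ancillas of $C$ to $t$. The input qubits are only controls, so they stay in their initial basis state $\ket y$. Hence $t$ reads $1$ with probability
\begin{equation}\label{eq:return}
\left|\bra{y,0\cdots0}\,C^\dagger ZC\,\ket{y,0\cdots0}\right|^2=\bigl(\Pr[C\text{ rejects}]-\Pr[C\text{ accepts}]\bigr)^2=(1-2p)^2.
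\end{equation}
\end{itemize}
A leaf needs depth $1$. If the children need depth at most $D$, then their parent needs depth at most $2D+4$. The total depth is therefore at most $5\cdot2^d-4$.
\end{proof}

\section{Counting with Coin Formulas}\label{sec:count}

We now write down coin formulas for symmetric functions, and then derive the two main theorems.

\subsection{Hamming Weight Tests}\label{sec:weight}

\begin{lemma}\label{lem:sym}
Every symmetric function $f\colon\{0,1\}^n\to\{0,1\}$ agrees on all inputs with a coin formula of depth at most $11$ and size $O(n^5)$.
\end{lemma}

\begin{proof}
Let $m=4n^2$, and let $j$ and $k$ range over $\{0,\ldots,n\}$. The balance test is described by the coin formulas
\[
P_k(x)=2^{k/n-1}\prod_{i=1}^n\Bigl(1-(1-2^{-1/n})\,x_i\Bigr)=\tfrac12\cdot2^{(k-|x|)/n},
\qquad
Q_k=(1-2P_k)^2.
\]
At weight $j$, the formula $Q_k$ takes the value $q_{kj}=(1-2^{(k-j)/n})^2$. We have $2^u\ge1+u\ln2\ge1+u/2$ on $[0,1]$, and $2^u\le1+u/2$ on $[-1,0]$ by convexity. Thus
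\begin{equation}\label{eq:gap}
q_{kk}=0,\qquad\text{and}\qquad q_{kj}\ge\frac{(k-j)^2}{4n^2}\ge\frac1m\quad\text{for }j\ne k.
\end{equation}

For $j\ne k$, put $c_{kj}=(1-2^{-1/m})/q_{kj}$. This constant lies in $[0,1]$, because $1-2^{-1/m}\le1/m\le q_{kj}$. The $m$-fold product $(1-c_{kj}Q_k)^m$ equals $1$ at weight $k$, and it equals $(2^{-1/m})^m=1/2$ at weight $j$. Therefore
\begin{equation}\label{eq:ex}
\EX_k=\prod_{j\ne k}\Bigl(1-2\,(1-c_{kj}Q_k)^m\Bigr)^2,
\end{equation}
since at weight $k$ every factor is $1$, and at weight $j\ne k$ the factor indexed by $j$ is $0$. Finally, $f$ is the product of $1-\EX_k$ over the weights $k$ at which $f$ vanishes.

Each $Q_k$ has depth $4$ and size $O(n)$. The formula for $f$ places seven more levels above at most $(n+1)nm$ such subformulas, which gives the stated depth and size.
\end{proof}

\subsection{Simulation and Separation}\label{sec:main}

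Theorem~\ref{thm:intro_tc0} is the special case of the next theorem in which the gates are thresholds and negations.

\begin{theorem}\label{thm:tc0}
Let $f\colon\{0,1\}^n\to\{0,1\}$ have a classical circuit of constant depth and polynomial size whose gates are symmetric functions. Then a $\QAC$ circuit of constant depth and polynomial size, given $\poly(n)$ copies of $x$, outputs $f(x)$ with probability $1$.
\end{theorem}

\begin{proof}
Let the classical circuit have depth $d$ and fanin at most $w=\poly(n)$. Working upward from the inputs, we assign a coin formula to each gate. Take the formula that Lemma~\ref{lem:sym} gives for the gate's function, and replace each variable leaf by its own copy of the formula for the corresponding incoming wire. By induction, the substituted formulas equal the Boolean values on those wires, so the result equals the value of the gate.

Each level adds at most $11$ to the depth and multiplies the size by $O(w^5)$. So $f$ equals a coin formula of depth at most $11d$ and size $s=\poly(n)$. Apply Lemma~\ref{lem:compile}. Given $s$ copies of $x$, every variable leaf can have an input qubit of its own.
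\end{proof}

To obtain a language, we let the circuit check that its input really consists of copies. This proves Theorem~\ref{thm:intro_sep}, together with the conditional separation from $\ACC^0$ in \cite{GMW26a}.

\begin{theorem}\label{thm:sep}
There is a language in $\EQAC^0$ that, for every fixed prime $p$ and fixed depth, needs circuits of $\neg,\AND,\OR,\MOD_p$ gates of size $2^{N^{\Omega(1)}}$ at all large input lengths $N$. Also, $\EQAC^0\not\subseteq\ACC^0$ unless $\ACC^0=\TC^0$.
\end{theorem}

\begin{proof}
Let $f\in\TC^0$, and choose an integer $a\ge1$ such that $n^a$ copies suffice in Theorem~\ref{thm:tc0} for all $n\ge2$. For $z\in\{0,1\}^N$, put $n=\lfloor N^{1/(a+1)}\rfloor$. Define $L_f$ to contain $z$ exactly when
\[
n\ge2,\qquad z_i=z_{i+n}\ \text{ for all }i\le N-n,\qquad\text{and}\qquad f(z_1,\ldots,z_n)=1.
\]

We first show that $L_f\in\EQAC^0$. For each residue class of positions modulo $n$, in parallel, apply a Toffoli gate and then a zero test from that class to one fresh ancilla. This leaves $z$ unchanged, and sets the ancilla to $1$ exactly when the bits in the class are all equal. Next run the circuit of Theorem~\ref{thm:tc0} on the first $n^a$ blocks of $n$ bits. Output the $\AND$ of its answer and the $n$ check ancillas. If $z$ does not have period $n$, then some check ancilla is $0$, and so is the output. Otherwise the blocks are identical, and the output is $f(z_1,\ldots,z_n)$.

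On the classical side, one layer of $N$ gates extends $x\in\{0,1\}^n$ periodically to length $N$. So a circuit of size $S$ for $L_f$ at length $N$ gives a circuit of size $S+N$ for $f$ at length $n$, with one more layer. For $f=\Maj$, Fact~\ref{fact:rs} gives $S\ge2^{n^\varepsilon}-N=2^{N^{\Omega(1)}}$. For $f\in\TC^0\setminus\ACC^0$, taking $N=n^{a+1}$ shows that $L_f\notin\ACC^0$.
\end{proof}

\begin{thebibliography}{HWWY94}

\bibitem[DJ92]{DJ92}
D.~Deutsch and R.~Jozsa.
Rapid solution of problems by quantum computation.
\emph{Proc. R. Soc. Lond. A}, 439:553--558, 1992.

\bibitem[DJR15]{DJR15}
H.~Dale, D.~Jennings, and T.~Rudolph.
Provable quantum advantage in randomness processing.
\emph{Nature Communications}, 6:8203, 2015.

\bibitem[FGHP99]{FGHP99}
S.~Fenner, F.~Green, S.~Homer, and R.~Pruim.
Determining acceptance possibility for a quantum computation is hard for the polynomial hierarchy.
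\emph{Proc. R. Soc. Lond. A}, 455:3953--3966, 1999.

\bibitem[GGJ26]{GGJ26}
L.~Gretta, M.~Gupta, and M.~R. Joshi.
Parity $\notin\QAC^0\iff\QAC^0$ is Fourier-concentrated.
arXiv:2604.02793, 2026.

\bibitem[GMW26a]{GMW26a}
D.~Grier, J.~Morris, and K.~Wu.
$\QAC^0$ contains $\TC^0$ (with many copies of the input).
arXiv:2601.03243, 2026.

\bibitem[GMW26b]{GMW26b}
D.~Grier, J.~Morris, and K.~Wu.
The robustness of $\QAC^0$.
arXiv:2610.02154, 2026.

\bibitem[H\v{S}05]{HS05}
P.~H{\o}yer and R.~\v{S}palek.
Quantum fan-out is powerful.
\emph{Theory of Computing}, 1:81--103, 2005.

\bibitem[HWWY94]{HWWY94}
J.~H{\aa}stad, I.~Wegener, N.~Wurm, and S.-Z. Yi.
Optimal depth, very small size circuits for symmetric functions in $\AC^0$.
\emph{Information and Computation}, 108:200--211, 1994.

\bibitem[JV26]{JV26}
M.~R. Joshi and F.~Vasconcelos.
Constant-depth unitary preparation of Dicke states.
arXiv:2601.10693, 2026.

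\bibitem[Moo99]{Moo99}
C.~Moore.
Quantum circuits: Fanout, parity, and counting.
arXiv:quant-ph/9903046, 1999.

\bibitem[Ope26]{Ope26}
OpenAI.
Product-projection localization and the $\QAC^0$ parity lower bound.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Raz87]{Raz87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with logical addition.
\emph{Mathematical Notes}, 41:333--338, 1987.

\bibitem[Ros21]{Ros21}
G.~Rosenthal.
Bounds on the $\QAC^0$ complexity of approximating parity.
In \emph{ITCS}, 2021.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{STOC}, pages 77--82, 1987.

\bibitem[TT16]{TT16}
Y.~Takahashi and S.~Tani.
Collapse of the hierarchy of constant-depth exact quantum circuits.
\emph{Computational Complexity}, 25:849--881, 2016.

\bibitem[Vas26]{Vas26}
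F.~Vasconcelos.
Depth-optimal quantum compilation.
arXiv:2609.34659, 2026.

\end{thebibliography}

\appendix

\section{Two Variants of the Construction}\label{app:variants}

Neither variant is needed for the main theorems.

\paragraph{Fewer Copies.}
The factor indexed by $j$ in \eqref{eq:ex} requires only that $1/m\le q_{kj}$. By \eqref{eq:gap}, we may replace $m$ by $m_{kj}=\lceil4n^2/(k-j)^2\rceil$ in that factor and in $c_{kj}$. Each variable occurs once in $Q_k$, so the number of copies used for $\EX_k$ is
\[
\sum_{j\ne k}m_{kj}\le n+8n^2\sum_{r\ge1}r^{-2}\le15n^2.
\]
Hence $15n^2(n+1)$ copies suffice to compute any symmetric function with zero error.

\paragraph{A Finite Gate Set.}
General compilers approximate $\QAC^0$ circuits over finite gate sets \cite{GMW26b,Vas26}. For the separation we can work over a finite gate set directly, which preserves perfect completeness.

Allow coin formulas the extra operation $(p,p')\mapsto(p+p')/2$. Lemma~\ref{lem:compile} extends to it with one more ancilla per node. Run both children, apply a Hadamard gate $H$ to the new ancilla, and use $X$ gates and two Toffoli gates to copy into $t$ the output of the child that this ancilla selects.

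Choose $\ell$ with $2n\le2^\ell<4n$, and put $\alpha=1-2^{-\ell}$, so that $\alpha^n\ge1/2$. Replace $P_k$ by the average of $\alpha^{|x|}=\prod_i(1-2^{-\ell}x_i)$ and $1-\alpha^k$. This has a formula of constant depth and polynomial size whose only constants are $1/2$ and $1$. Now $Q_k=(\alpha^k-\alpha^{|x|})^2$ vanishes at weight $k$, and at other weights it is at least $(\alpha^n(1-\alpha))^2\ge1/(64n^2)$. Therefore
\[
1-\prod_{n/2\le k\le n}\Bigl(1-(1-Q_k)^{64n^3}\Bigr)
\]
equals $1$ when $\Maj(x)=1$, and is at most $(n+1)e^{-n}$ otherwise. Use this formula in the proof of Theorem~\ref{thm:sep}, with $a$ large enough to supply its copies. The resulting circuit decides $L_{\Maj}$ with completeness $1$ and soundness error $2^{-N^{\Omega(1)}}$, using only $H$, $X$, $Z$, and Toffoli gates.

\end{document}
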